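\documentclass[leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\ov}{\overline}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\zeros}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Continuity of volumes in families of arithmetic varieties}
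\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Moriwaki's continuity theorem for arithmetic volumes by letting the variety move together with the line bundle. The volumes of the fibers of a family converge along every small sequence of points of the base, for instance along generic torsion points. For sequences of bounded height, smallness is exactly the condition for continuity. Over a curve we also obtain a specialization theorem with the optimal error term. No positivity of the line bundle is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an $n$-dimensional projective variety over $\Qb$ and $\ov L$ an adelically metrized line bundle on $X$, both defined over a number field $K$. With $d=n+1$, the volume of $\ov L$ is
\[
\avol(\ov L)=\frac1{[K:\QQ]}\limsup_{m\to\infty}
\frac{\log\#\{t\in H^0(X_K,mL)\mid \|t\|_v\le1\text{ for all }v\}}{m^d/d!}.
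\]
Moriwaki \cite{M1} proved, for $C^\infty$-hermitian line bundles, that
$\avol(\ov L+\sum\epsilon_l\ov A_l)$ tends to $\avol(\ov L)$ as the $\epsilon_l$ tend to $0$. This has been extended to real coefficients and adelic metrics \cite{M2,M3}, base conditions \cite{Ik}, adelic curves \cite{CM} and quasi-projective varieties \cite{YZ}. Chen \cite{C2} refined it to differentiability on the big cone. In all these results the variety stays fixed.

Here we consider a family $f:X\to S$ with $n$-dimensional fibers over a variety of dimension $e$, and we study the volume of $\ov L_s=\ov L|_{X_s}$ as $s\in S(\Qb)$ moves. A sequence $(s_i)$ is \emph{generic} if each proper closed subset of $S$ contains only finitely many terms. It has \emph{limit $\xi$} if the heights $h_{\ov D}(s_i)$ tend to a real number $\xi(\ov D)$ for every metrized line bundle $\ov D$ on every modification of $S$. The closest earlier result is due to Destic, Hultberg and Szachniewicz \cite{DHS}: arithmetic intersection numbers on $X_{s_i}$ converge along every such sequence. This settles the question when $\ov L$ is nef. For other $\ov L$ the answer turns out to be different.

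Fix an ample line bundle $A$ on $S$. We call a generic sequence $(s_i)$ \emph{small} if there are nef metrized $\QQ$-line bundles $\ov M_j$ on modifications of $S$, and numbers $\tau_j\to\infty$, such that
\begin{equation}\label{eq:small}
M_j-\tau_jA\text{ is pseudoeffective},\qquad
\lim_{j\to\infty}\limsup_{i\to\infty}h_{\ov M_j}(s_i)=0 .
\end{equation}
This is modelled on the hypothesis of the equidistribution theorem of Balla\"y and Sombra \cite{BS}. It holds, with $\ov M_j=j\ov M$, if $h_{\ov M}(s_i)\to0$ for one nef $\ov M$ with $M$ big. Generic sequences of torsion points of a torus or an abelian variety are examples, and so are generic sequences of preperiodic points of a polarized endomorphism.

\begin{Main}[cf. Theorem~\ref{thm:cont}]\label{A}
Let $\ov L,\ov A_1,\dots,\ov A_r$ be arbitrary metrized $\QQ$-line bundles on $X$. If $(s_i)$ is small, then
\[
\lim_{\substack{i\to\infty\\ \epsilon\in\QQ^r,\ \epsilon\to0}}
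\avol\bigl((\ov L+\epsilon_1\ov A_1+\dots+\epsilon_r\ov A_r)_{s_i}\bigr)
=\lim_{j\to\infty}\frac{\avol(\ov L+f^*\ov M_j)}{\binom{d+e}{e}M_j^e},
\]
and both limits exist in $\RR$.
\end{Main}

Moriwaki's theorem is the case in which $S$ is a point. One would like to have convergence along every sequence with a limit, as in \cite{DHS}. This is false over every base of positive dimension (cf. Example~\ref{ex:notsmall}), and in fact the hypothesis of Theorem~\ref{A} is the exact one.

\begin{Main}[cf. Theorem~\ref{thm:converse}]\label{B}
Let $\xi$ be the limit of a generic sequence in $S$. The following are equivalent:
\begin{enumerate}
\item The generic sequences with limit $\xi$ are small.
\item For every family over $S$ and every $\ov L$, the numbers $\avol(\ov L_{s_i})$ converge along every generic sequence with limit $\xi$.
\item The same holds for families whose general fiber is $\PP^1$.
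\end{enumerate}
\end{Main}

For points of large height we prove an analogue of the specialization theorems of Silverman \cite{Si} and Tate \cite{Ta}.

\begin{Main}[cf. Theorem~\ref{thm:curve} and Example~\ref{ex:sharp}]\label{C}
Let $S$ be a smooth curve and $h_S\ge1$ a Weil height of degree one. For every $\ov L$ on $X$ and all but finitely many $s\in S(\Qb)$,
\[
\avol(\ov L_s)=\vol(L)\,h_S(s)+O\bigl(\sqrt{h_S(s)}\bigr),
\]
where $\vol(L)$ is the geometric volume on $X$. The error cannot be replaced by $o(\sqrt{h_S(s)})$, even for $S=\PP^1$.
\end{Main}

We do not treat sequences of unbounded height when $e\ge2$. Theorems~\ref{A} and~\ref{C} rest on the next estimate, which is uniform in the variety. The number $\chi_+(m\ov L)$, defined in Section~1, is a version over $\Qb$ of the logarithm of the number of small sections.

\begin{Main}[cf. Theorem~\ref{thm:uniform}]\label{D}
Let $X$ be a variety of dimension $n\ge1$ with two embeddings into $\PP^N$. Let $\ov H$ and $\ov E$ be the pull-backs of $\OO(1)$ with the Weil metric, and suppose $(H+E)^n\le N$. Put $\ov L=\ov H-\ov E$ and $h=1+(\ov H+\ov E)^d$. There is a constant $C$, depending only on $N$, such that
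\[
-\frac{Ch}m\le\avol(\ov L)-\frac{\chi_+(m\ov L)}{m^d/d!}
\le C\Bigl(\frac{kh}m+\frac{\log m}k\Bigr)
\]
for all integers $m\ge2$ and $1\le k\le m$.
\end{Main}

The left inequality is a variant of the bounds of Yuan--T.~Zhang \cite{YZt} and Chen \cite{C3}. The content lies in the right one.

The geometric case shows what can go wrong. A line and a smooth conic in $\PP^2$ have proportional classes. Yet the tangent bundle of $\PP^2$ is unstable on the first and semistable on the second. So heights alone cannot determine volumes, because a fiber may carry small sections which do not come from the total space. Theorem~\ref{D} bounds the degree in which such sections have to be sought. Under \eqref{eq:small}, we then interpolate them along many fibers at once.

Sections~1 and~2 collect the linear algebra and some estimates of volumes. Theorem~\ref{D} is proved in Section~3. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~4, 5 and~6.

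\subsection*{Conventions and terminology}

\noindent\textbf{1.} A \emph{variety} is an integral projective scheme over $\Qb$, and a \emph{modification} is a birational morphism of varieties. A \emph{family} is a surjective morphism of varieties whose general fiber is integral of dimension $n\ge1$. Only fibers over a dense open set are considered. Pull-backs are often omitted from the notation.

\smallskip\noindent\textbf{2.} A \emph{metrized line bundle} is defined over a number field $K$ and has a continuous metric at each place, almost all coming from one model \cite{Z2}. Heights and arithmetic intersection numbers are divided by $[K:\QQ]$, and $\sum_v$ includes the weights $[K_v:\QQ_v]/[K:\QQ]$. Products of barred symbols are arithmetic intersection numbers; the others are geometric. For $c\in\RR$, we obtain $\ov D+c$ by multiplying the archimedean metrics by $\exp(-c)$. \emph{Nef} means semipositive with non-negative height function. If sections $x_0,\dots,x_N$ generate a line bundle, their \emph{Weil metric} is given by $\max_l|x_l|_v=1$. It is nef.

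\smallskip\noindent\textbf{3.} We write $\Gamma(\ov D)$ for the space of sections of $D$ on the normalization, with the sup-norms $\|\cdot\|_v$ over $\CC_v$-points. For $t\ne0$ put $\lambda(t)=-\sum_v\log\|t\|_v$. Then $\lambda(tt')\ge\lambda(t)+\lambda(t')$. We write $\ov D\le\ov D'$ if $\ov D'-\ov D$ has a non-zero section with $\lambda\ge0$. For $\QQ$-line bundles we ask this of some multiple.

\smallskip\noindent\textbf{4.} On a variety of dimension $n=d-1$, the volume is birationally invariant, monotone, and homogeneous of degree $d$. The \emph{distance} between two metrics on $D$ is $\sum_v\sup|\log(|\cdot|_v/|\cdot|'_v)|$. If it equals $\delta$, the two volumes differ by at most $d\delta\vol(D)$. For nef $\ov P$ and $\ov Q$ we have Moriwaki's formula and Yuan's inequality \cite{M1,M3,Y1,YZ}:
\begin{equation}\label{eq:siu}
\avol(\ov P)=\ov P^d,\qquad \avol(\ov P-\ov Q)\ge\ov P^d-d\,\ov P^n\ov Q .
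\end{equation}

\smallskip\noindent\textbf{5.} Let $\ov P_1,\dots,\ov P_n$ be nef, and let $t\neq0$ be a section of a difference $\ov D$ of nef bundles. The induction formula for intersection numbers gives
\begin{equation}\label{eq:ind}
0\le\ov P_1\cdots\ov P_n\cdot\zeros(t)\le
\ov P_1\cdots\ov P_n\ov D-\lambda(t)\,P_1\cdots P_n .
\end{equation}
Let $X\to S$ be surjective of relative dimension $n\ge0$ and $\ov P$ nef on $X$. The Deligne pairing $\langle\ov P^d\rangle$ is a nef metrized line bundle on a flattening modification of $S$. Its height at a general $s$ is $\ov P_s^d$, and it satisfies the projection formula \cite[Chapter~4]{YZ}. For $n=0$ it is the norm.

\smallskip\noindent\textbf{6.} Given $\ov L$ and $\delta>0$, there are $q\ge1$ and two projective embeddings, with Weil-metrized bundles $\ov H$ and $\ov E$, such that $qL=H-E$ and the two metrics are at distance at most $q\delta$. See \cite{Sz} and \cite[Section~3]{DHS}; a continuous metric is first approximated by a smooth model metric.

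\section{Adelic spaces and their invariants $\chi$ and $\chi_+$}

An \emph{adelic space} is a $\Qb$-vector space $V$ of finite dimension $r$, defined over a number field, with a Galois-invariant norm on each $V\otimes\CC_v$. The norms are ultrametric at the finite places, and a given basis is orthonormal at almost all places. Subspaces, quotients and direct sums carry the induced, quotient and maximum norms. The spaces $\Gamma(\ov D)$ are examples, and $\lambda$ is defined as for them.

Let $V^\tau$ be the span of the vectors with $\lambda>\tau$, and put
\begin{gather*}
\lambda_i=\sup\{\tau\mid\dim V^\tau\ge i\},\qquad \chi(V)=\sum_{i=1}^r\lambda_i,\\
\chi_+(V)=\sum_{i=1}^r\max\{\lambda_i,0\}=\int_0^\infty\dim V^\tau\,d\tau .
\end{gather*}
The following facts are immediate and will be used freely. For a subspace $W$ we have $\chi(W)\le\chi_+(V)=\chi(V^0)$. The invariant $\chi_+$ is additive in direct sums, and it does not decrease under injective maps of norm at most $1$. Call $V$ \emph{positive} if it is spanned by vectors with $\lambda\ge0$. Then $\chi(V)=\chi_+(V)$, and every quotient of $V$ is positive.

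For $0\ne\omega\in\bigwedge^rV$, let $\|\omega\|_v$ be the infimum of $\prod\|t_i\|_v$ over all expressions $\omega=t_1\wedge\dots\wedge t_r$. Put $\adeg V=-\sum_v\log\|\omega\|_v$ and $\rho(V)=r\log(r+1)$.

\begin{Proposition}\label{prop:lin}
The following hold with absolute implied constants.
\begin{enumerate}
\item $\chi(V)=\adeg V+O(\rho(V))$.
\item $\chi(V)=\chi(W)+\chi(V/W)+O(\rho(V))$ for every subspace $W$.
\item If $\phi:V\to V'$ has norm at most $1$ at the finite places and at most $2$ at the infinite ones, then
$\chi(V)\le\chi(\ker\phi)+\chi(\phi(V))+O(\rho(V))$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For a hermitian vector bundle over a ring of integers, (1) is the absolute Siegel lemma in the form which follows from Zhang's inequality on successive minima \cite{Z1,GR}. In that case (2) follows, because the degree is additive. In general, after enlarging the number field, the norms differ from those of a hermitian bundle by a factor at most $\sqrt r$ at the infinite places (John's theorem), and by factors arbitrarily close to $1$ at finitely many other places. This gives (1) and (2). For (3), note that $V/\ker\phi\to\phi(V)$ lowers $\lambda$ by at most $\log2$.
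\end{proof}

We abbreviate $\chi_+(\Gamma(\ov D))$ to $\chi_+(\ov D)$. We use the standard formula
\begin{equation}\label{eq:vol}
\avol(\ov D)=\lim_{m\to\infty}\frac{\chi_+(m\ov D)}{m^d/d!}.
\end{equation}
With minima taken over the number field it is in \cite{BC}. Those minima are at most the $\lambda_i$, and the two sums differ by $o(m^d)$ by Minkowski's second theorem and Proposition~\ref{prop:lin}(1).

\begin{Example}\label{ex:split}
Let $w_1,w_2$ be non-zero vectors of an adelic space, and $h_l=-\lambda(w_l)$. Metrize $\OO_{\PP^1}(1)$ by means of the norms $\max_l|c_l|_v\|w_l\|_v$ on pairs $(c_1,c_2)$. The monomial $c_1^jc_2^{m-j}$ has $\lambda=jh_1+(m-j)h_2$, and the norm of a form is at least the norm of each of its terms. So these numbers are the $\lambda_i$, and
\[
\avol(\ov{\OO}(1)-c)=2\int_0^1\max\{\theta h_1+(1-\theta)h_2-c,\,0\}\,d\theta .
\]
\end{Example}

\section{Two estimates of volumes}

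The results of this section are variants of known ones \cite{C1,C2,C3,Y2,YZt}. We prove them in the form needed here. The first proof uses the filtered Okounkov bodies of Boucksom and Chen \cite{BC}.

\begin{Lemma}\label{lem:upper}
Let $Y$ be a variety of dimension $l\ge0$. Let $\ov A$ be nef on $Y$, with $A$ ample and base point free. Suppose that $\ov P\le a\ov A$ on a modification of $Y$, where $a\geq1$ is an integer. Then, with $c_l$ depending only on $l$,
\[
\dim\Gamma(\ov P)\le c_la^lA^l,\qquad
\chi_+(\ov P)\le\frac{\avol(\ov P)}{(l+1)!}+c_la^l\,\ov A^{l+1}.
\]
\end{Lemma}

\begin{proof}
The case $l=0$ is clear. Let $l\ge1$, assume $Y$ normal, and put $\delta=A^l$. Take the flag formed by $l-1$ general members of $|A|$ and a general point of their intersection. Its valuation $\nu$ maps the non-zero sections of $qaA$ into $q\Pi$, where $\Pi=[0,a]^{l-1}\times[0,a\delta]$. The dimension of a space of sections is the number of values of $\nu$ on it \cite{LM}. We embed $\Gamma(q\ov P)$ in $\Gamma(qa\ov A)$ by the $q$-th power of the given section. This proves the first bound.

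By \eqref{eq:ind}, the supremum $\tau_0$ of $\lambda(t)/q$, over all $q\geq1$ and $0\ne t\in\Gamma(q\ov P)$, is at most $a\ov A^{l+1}/\delta$. For $0<\tau<\tau_0$, the spaces $R_q^\tau=\Gamma(q\ov P)^{q\tau}$ form a graded linear series. Let $\Delta^\tau\subset\Pi$ be its Okounkov body. We claim that
\[
\liminf_{q\to\infty}q^{-l}\dim R^\tau_q\ge\vol(\Delta^\tau).
\]
If $P$ is not big, the right side is $0$. Suppose $P$ is big, and choose $t$ of degree $q$ with $\lambda(t)>q\tau$. For any section $t'$ of a multiple of $P$, the product $t^jt'$ lies in $R^\tau$ for large $j$. Hence the semigroup of $R^\tau$ generates $\ZZ^{l+1}$, and \cite[Proposition~2.1]{LM} gives the claim. By Fatou's lemma,
$\avol(\ov P)\ge(l+1)!\int_{0<\tau<\tau_0}\vol(\Delta^\tau)\,d\tau$. On the other hand,
\[
\dim R_1^\tau\le\#(\Delta^\tau\cap\ZZ^l)\le\vol(\Delta^\tau+[0,1]^l)
\le\vol(\Delta^\tau)+c_la^{l-1}\delta .
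\]
Integration over $0<\tau<\tau_0$ gives the second bound.
\end{proof}

Let $\ov D$ be a metrized line bundle on an $n$-dimensional variety, with $W=\Gamma(\ov D)^0\ne0$. On a normal modification, $W$ generates a line bundle $P\subset D$. We give $P$ the quotient metrics from $W$, and denote the result by $\ov P(\ov D)$. It is semipositive. It is nef, because sections with $\lambda>0$ generate it. Moreover $\ov P(\ov D)\le\ov D$, and $W\to\Gamma(\ov P(\ov D))$ has norm at most $1$.

\begin{Lemma}\label{lem:diff}
Let $\ov B$ be nef.
\begin{enumerate}
\item If $\Gamma(\ov D)^0\ne0$, then $\avol(\ov D+\ov B)\ge\avol(\ov D)+d\,\ov P(\ov D)^n\ov B$.
\item If $\ov D\le a\ov B$ and $\delta>0$, then $\avol(\ov D-\delta\ov B)\ge\avol(\ov D)-d\delta a^n\ov B^d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (2) we may assume $\avol(\ov D)>0$. Thus in both cases $\ov P_q=\ov P(q\ov D)/q$ is defined for divisible $q$. We have $\chi_+(q\ov D)\le\chi_+(\ov P(q\ov D))$, so Lemma~\ref{lem:upper} gives $\liminf_q\ov P_q^d\ge\avol(\ov D)$.

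Taking $q$-th powers of sections shows $\ov P(\ov D)\le\ov P_q$ in case (1). Therefore
\[
\avol(\ov D+\ov B)\ge(\ov P_q+\ov B)^d\ge\ov P_q^d+d\,\ov P(\ov D)^n\ov B.
\]
In case (2), apply \eqref{eq:siu} to $\ov P_q-\delta\ov B$ and use $\ov P_q\le a\ov B$. Now let $q\to\infty$.
\end{proof}

\section{Uniform approximation of the volume}

In this section $X,\ov H,\ov E,\ov L,h$ are as in Theorem~\ref{D}. The coordinates defining $\ov H$ and $\ov E$ are $x_0,\dots,x_N$ and $y_0,\dots,y_N$. Implied constants depend only on $N$. Put $c=N(N+1)$. Until the last theorem we assume
\begin{equation}\label{eq:range}
k\ge N+1,\qquad m\ge(n+2)k+c .
\end{equation}
We start from $m\ov H$ and descend to $m\ov L$ by removing one divisor at a time, as Yuan \cite{Y1} and Moriwaki \cite{M1} do on a fixed variety. The divisors have large degree $k$, so that there are few steps.

The starting point is a lower bound of Hilbert--Samuel type (compare \cite{Liu} for hypersurfaces). Its proof uses the classical fact that resultants divide determinants of Macaulay type.

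\begin{Lemma}\label{lem:HS}
$\chi_+(m\ov H)\ge\ov H^dm^d/d!-O(khm^n+m^dk^{-1}\log m)$.
\end{Lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring for $x$. Choose linear forms $\ell_0,\dots,\ell_n$ without common zero on $X$. Each $x_i$ is integral of degree at most $N$ over $\Qb[\ell]$, so $x_i^N\in(\ell)$. Hence $R_m\subset(\ell)^{m-c}\subset(\ell_0^k,\dots,\ell_n^k)^j$, where
\[
j=\lfloor(m-c)/k\rfloor-n-1\ge1 .
\]
Introduce generic forms $z_i=\sum_{|\beta|=k}u_{i\beta}x^\beta$ for $0\le i\le n$. Each has $b=\binom{N+k}N$ terms. The products $z^\alpha x^\gamma$ with $|\alpha|=j$ and $|\gamma|=m-jk$ span $R_m$ when $z_i=\ell_i^k$. So we can choose $r=\dim R_m$ of them with
\[
t_1(u)\wedge\dots\wedge t_r(u)=\Delta(u)\,\omega,
\]
where $\omega\neq0$ is fixed and $\Delta$ is a non-zero polynomial.

For a non-zero polynomial $F$, let $\mathsf m(F)$ be the sum $\sum_v$ of its logarithmic Mahler measures at the infinite places and its logarithmic Gauss norms at the finite places. This is additive and non-negative. On the unit polydisc, $\|t_i(u)\|_v$ is at most $b^j$ if $v$ is infinite, and at most $1$ otherwise. Therefore
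\begin{equation}\label{eq:degR}
\adeg R_m\ge\mathsf m(\Delta)-jr\log b .
\end{equation}
Let $\Res(u)$ be the Chow form of the $k$-th Veronese image of $X$. It is irreducible, and it vanishes exactly when the $z_i$ have a common zero on $X$.

\begin{Claim}
The multiplicity of $\Res$ in $\Delta$ is at least $j^d/d!$.
\end{Claim}

Take a general point $u^0$ of $\{\Res=0\}$ and a general line $u^0+Tu^1$ through it. The multiplicity is the order of $\Delta$ at $T=0$. This is the length of $R_m[[T]]/(t_1,\dots,t_r)$. The $z_i(u^0)$ vanish at a smooth point $p$ of $X$. Let $(O,\mathfrak m)$ be the local ring of $X\times\mathbb A^1$ at $(p,0)$, and trivialize $H$ near $p$. Since $m\ge j$, the map $R_m[[T]]\to O/\mathfrak m^j$ is onto. It kills the $t_i$, because $z_i\in\mathfrak m$. Finally $\dim O/\mathfrak m^j=\binom{j+n}{d}\ge j^d/d!$. This proves the claim.

\smallskip
The comparison of the height of a variety with that of its Chow form \cite[\S4.3]{BGS} gives
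$\mathsf m(\Res)\ge k^d\ov H^d-O(k^n\log b)$.
Here we use that the Fubini--Study height dominates the height for the Weil metric, and that the mean of $\log|F|$ on the unit torus dominates its mean on a product of unit spheres. Now $jk=m-O(k)$, $r=O(m^n)$ and $\log b=O(\log m)$. The lemma follows from \eqref{eq:degR} and Proposition~\ref{prop:lin}(1).
\end{proof}

Next we choose the divisors. Division by their equations must cost little.

\begin{Lemma}\label{lem:section}
Let $V=\Gamma(\ov D)$ for a metrized line bundle $\ov D$ on $X$. Let $Z$ be a proper closed subset of the normalization $X^\nu$. There is $0\ne\sigma\in\Gamma(k\ov E)$ such that:
\begin{enumerate}
\item $\lambda(\sigma)\ge-\log(N+2)$;
\item $\zeros(\sigma)$ is reduced on $X^\nu$ and has no component in $Z$;
\item $\chi(\sigma W)\le\chi(W)+O(\rho(V))$ for all subspaces $W\subset V$, where $\sigma W$ carries the norms of $\Gamma(\ov D+k\ov E)$.
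\end{enumerate}
\end{Lemma}

\begin{proof}
Put $g_i=y_i^k$ for $0\le i\le N$. The monomials of degree $k$ in $y$ span a space of dimension at least $k+1$. So one of them, say $g_{N+1}$, lies outside the span of $g_0,\dots,g_N$. Then $\sigma_u=\sum u_ig_i$ is non-zero for all $u\in\mathbb G_m^{N+2}$. We let $u$ run over $\mu_\ell^{N+2}$, where $\ell$ is a large prime. Property (1) always holds. By Bertini's theorem, the proportion of $u$ violating (2) tends to $0$ as $\ell\to\infty$.

We may assume $V\ne0$. For a basis $t_1,\dots,t_r$ of $V$, consider the section $\omega=\det(t_i(p_j))$ on $(X^\nu)^r$. Its sup-norm agrees with $\|t_1\wedge\dots\wedge t_r\|_v$ up to a factor $r!$ at the infinite places, and exactly at the others. One inequality comes from expanding the determinant. The other comes from the Lagrange basis at a point where $|\omega|_v$ is nearly maximal. Hence $\chi(V)=\lambda(\omega)+O(\rho(V))$. In the same way, $\sigma_uV$ corresponds to $\omega_u=\omega\prod_j\sigma_u(p_j)$.

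The polynomial map $u\mapsto\omega_u$ has no zero on the torus. By the Nullstellensatz, $\log\|\omega_u\|_v$ is bounded on $\{|u_i|_v=1\}$ for each $v$, and it vanishes there for almost all $v$. Fix $v$ and a point $p=(p_j)$ with $\omega(p)\neq0$. We claim that the lower limit, as $\ell\to\infty$, of the mean of $\log\|\omega_u\|_v$ is at least $\log|\omega(p)|_v$. Recall that $\max_i|g_i(p_j)|_v=1$. If $v$ is infinite, the mean tends to the integral over the unit torus, and $\int\log|\sigma_u(p_j)|_v\,du\ge0$ by Jensen's formula. If $v$ is finite and prime to $\ell$, all the $|\sigma_u(p_j)|_v$ equal $1$, except for a proportion at most $r/\ell$ of the $u$. This proves the claim.

Take the supremum over $p$ and sum over $v$. Since $\mu_\ell^{N+2}$ is Galois stable, the mean of the bounded numbers $\lambda(\omega_u)$ has upper limit at most $\lambda(\omega)$. So some $\sigma=\sigma_u$ satisfies (1), (2) and $\lambda(\omega_u)\le\lambda(\omega)+1$. This is (3) for $W=V$. For general $W$, property (1) gives $\chi(\sigma V/\sigma W)\ge\chi(V/W)-O(r)$. We conclude by Proposition~\ref{prop:lin}(2).
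\end{proof}

\begin{Proposition}\label{prop:step}
If $\ov D=m\ov H-a\ov E$ with an integer $a\ge0$, then
\[
\chi_+(\ov D)-\chi_+(\ov D-k\ov E)\le
\frac{\avol(\ov D+k\ov E)-\avol(\ov D)}{d!}+O(m^n\log m+khm^{n-1}).
\]
\end{Proposition}

\begin{proof}
We may assume $W=\Gamma(\ov D)^0\ne0$. Put $\ov P=\ov P(\ov D)$. Apply Lemma~\ref{lem:section} to $\ov D-k\ov E$, with $Z$ the base locus of $W$. Let $Y_i$ be the components of $\zeros(\sigma)$, and $Y_i'$ their strict transforms on the modification carrying $\ov P$.

The kernel of $W\to\bigoplus_i\Gamma(\ov P|_{Y_i'})$ has the form $\sigma W'$ with $W'\subset\Gamma(\ov D-k\ov E)$. Both $W$ and $\Gamma(\ov D-k\ov E)$ have dimension $O(m^n)$. Proposition~\ref{prop:lin}(3) and Lemma~\ref{lem:section}(3) give
\[
\chi_+(\ov D)=\chi(W)\le\chi_+(\ov D-k\ov E)+\sum_i\chi_+(\ov P|_{Y_i'})+O(m^n\log m).
\]
We have $\ov P\le m\ov H$ on each $Y_i'$, since $Y_i\not\subset Z$. By Lemma~\ref{lem:upper} and \eqref{eq:ind}, the sum on the right is at most
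\[
\sum_i\Bigl(\frac{\ov P^n\cdot Y_i'}{n!}+c_{n-1}m^{n-1}\ov H^n\cdot Y_i\Bigr)
\le\frac{k\ov P^n\ov E}{n!}+O(m^n+khm^{n-1}).
\]
Now apply Lemma~\ref{lem:diff}(1) with $\ov B=k\ov E$.
\end{proof}

\begin{Theorem}\label{thm:uniform}
For all integers $m\ge2$ and $1\le k\le m$,
\[
-O(h/m)\le\avol(\ov L)-d!\,m^{-d}\chi_+(m\ov L)\le O(kh/m+k^{-1}\log m).
\]
\end{Theorem}

\begin{proof}
The left inequality is Lemma~\ref{lem:upper}. For the right one, replace $k$ by $\max\{k,N+1\}$. If \eqref{eq:range} fails, then $m=O(k)$, and the bound $\avol(\ov L)\le h$ suffices.

Otherwise put $\ov D_j=m\ov H-jk\ov E$ and $J=\lceil m/k\rceil$, so that $\ov D_J\le m\ov L\le\ov D_{J-1}$. Summing Proposition~\ref{prop:step} over $0\le j<J$ gives
\[
\chi_+(m\ov H)-\chi_+(m\ov L)\le
\frac{(m\ov H+k\ov E)^d-m^d\,\avol(\ov L)}{d!}+O(m^dk^{-1}\log m+hm^n).
\]
Since $(m\ov H+k\ov E)^d=m^d\ov H^d+O(khm^n)$, Lemma~\ref{lem:HS} finishes the proof.
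\end{proof}

\section{Continuity of the volume function in families}

Let $f:X\to S$ be a family. Modifying $X$ changes neither the volumes on $X$ nor those on general fibers. So we assume that $X$ is smooth, and that $f$ lifts to a generically finite morphism $\pi:X\to S\times\PP^n$. Then $G=\pi^*(A\boxtimes\OO(1))$ is nef and big. When $S$ is replaced by a modification, $X$ is replaced by the normalized main component of the base change.

\begin{Lemma}\label{lem:interp}
For a line bundle $D$ on $X$ there is an integer $c>0$ with the following property. Let $M$ be a line bundle on a normal modification $S'$ of $S$, and let $m\ge1$. Every Zariski dense subset of $S(\Qb)$ contains a set $\Sigma$ of $h^0(S',cmA+M)$ points such that no non-zero section of $mD+M$ vanishes on all $X_s$ with $s\in\Sigma$.
\end{Lemma}

\begin{proof}
Choose a non-zero section $\sigma$ of $c_1G-D$. Choose non-zero sections $w_l$ of $c_2G$ which span $\pi_*(c_2G)$ generically. Put $c=c_1+c_2$. The map
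$t\mapsto(\operatorname{Tr}_\pi(t\sigma^mw_1^{m-1}w_l))_l$
is injective. Its components are sections of $(cmA+M)\boxtimes\OO(cm)$ on $S'\times\PP^n$. For $s$ in a fixed dense open set, $\pi$ is finite \'etale over the generic point of $\{s\}\times\PP^n$. For such $s$, if $t$ vanishes on $X_s$, then these components vanish on $\{s\}\times\PP^n$. It remains to choose $\Sigma$ so that evaluation on $\Sigma$ is injective on $H^0(S',cmA+M)$.
\end{proof}

The following notation is also used in Section~6. Suppose $\ov L=\ov H-\ov E$, where $\ov H$ and $\ov E$ come from embeddings $x$ and $y$ of $X$ into $\PP^N$. Adding zero coordinates, we assume $(H+E)^n\cdot X_s\le N$. On any variety mapping to $X$, and for any metrized line bundle $\ov F$ on it, there is an exact sequence
\begin{equation}\label{eq:exact}
0\to\Gamma(m\ov L+\ov F)\xrightarrow{\ \iota\ }\Gamma(m\ov H+\ov F)^{N+1}
\xrightarrow{\ \Theta\ }\Gamma(m\ov H+m\ov E+\ov F)^{(N+1)^2}.
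\end{equation}
Here $\iota(t)=(ty_l^m)_l$ and $\Theta(g)=(g_ly_{l'}^m-g_{l'}y_l^m)_{l,l'}$. The map $\iota$ is an isometry, and Proposition~\ref{prop:lin}(3) applies to $\Theta$. By Serre vanishing, there are $m_0$ and a dense open set of $s$ such that $\Gamma(m\ov H)$ and $\Gamma(m\ov H_s)$ are spanned by monomials in $x$ for all $m\ge m_0$. In particular these spaces are positive.

\begin{Theorem}[Continuity in families]\label{thm:cont}
Let $(s_i)$ and $\ov M_j$ satisfy \eqref{eq:small}, and let $\ov L,\ov A_1,\dots,\ov A_r$ be metrized $\QQ$-line bundles on $X$. Then
\[
I_j=\frac{\avol(\ov L+\ov M_j)}{\binom{d+e}eM_j^e}
\]
has a finite limit, and $\avol((\ov L+\sum\epsilon_l\ov A_l)_{s_i})$ tends to it as $i\to\infty$ and $\epsilon\to0$.
\end{Theorem}

\begin{proof}
Since $M_j$ is big for large $j$, every height on a modification of $S$ is bounded along $(s_i)$. Choose a nef $\ov B$ on $X$ with $\pm\ov L\le\ov B$ and $\pm\ov A_l\le\ov B$. These inequalities restrict to general fibers. If $\delta=\sum|\epsilon_l|\le1$, Lemma~\ref{lem:diff}(2) gives
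\[
\bigl|\avol\bigl((\ov L+{\textstyle\sum}\epsilon_l\ov A_l)_{s_i}\bigr)-\avol(\ov L_{s_i})\bigr|
\le d\,2^n\delta\,\ov B_{s_i}^d=O(\delta).
\]
So it is enough to treat $\epsilon=0$.

If $aG-L$ is effective, then $\vol(L+M_j)\le(aG+M_j)^{n+e}=O(M_j^e)$. A change of the metric of $L$ by distance $\delta$ therefore changes both $I_j$ and $\avol(\ov L_{s_i})$ by $O(\delta)$. By Convention~6 and homogeneity, we may assume $\ov L=\ov H-\ov E$ as above.

Let $v_-$ and $v_+$ be the lower and upper limits of the bounded sequence $\avol(\ov L_{s_i})$. Put $\ov Q=\langle\ov H^d\rangle$ and $\beta=\limsup h_{\ov Q}(s_i)$. Choose $\eta_j\to0$ with $\eta_j>\limsup_ih_{\ov M_j}(s_i)$. Fix a large $j$ and drop it from $\ov M_j,\tau_j,\eta_j,I_j$. The constants in $O(\cdot)$ below do not depend on $j$.

\begin{Claim}\label{cl:equi}
$\ov Q\,\ov M^e\ge(\beta-O(\eta+1/\tau))M^e$.
\end{Claim}

This is the variational argument of \cite{Y1,BS}. We may assume $b=\beta-\eta>0$. The height of $\ov M+b-\ov Q$ is negative at infinitely many $s_i$, so its volume is $0$. By \eqref{eq:siu},
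\[
bM^e\le\ov Q\,\ov M^e+eb\,M^{e-1}Q .
\]
A fixed multiple of $A$ dominates $Q$, so $M^{e-1}Q=O(M^e/\tau)$. The claim follows.

\smallskip
Let $m\to\infty$ through multiples of a denominator of $\ov M$. Apply Lemma~\ref{lem:interp} to $D=H+E$ and $mM$. The resulting sets $\Sigma$ have cardinality
\[
(cA+M)^e\frac{m^e}{e!}+o(m^e)=(1+O(1/\tau)+o(1))\frac{M^em^e}{e!}.
\]
They also detect the non-zero sections of $m(L+M)$. We take $\Sigma$ among the $s_i$ with $h_{\ov M}(s_i)\le\eta$ and $h_{\ov Q}(s_i)\le\beta+\eta$. On such a fiber, twisting by $m\ov M$ shifts $\lambda$ by a number in $[0,m\eta]$. Theorem~\ref{thm:uniform} with $k=\lfloor\sqrt m\rfloor$ and Lemma~\ref{lem:upper} give, uniformly in $s\in\Sigma$,
\begin{align}
\chi_+(m(\ov L+\ov M)_s)&=(\avol(\ov L_s)+O(\eta)+o(1))\,m^d/d!,\label{eq:fibL}\\
\chi_+(m(\ov H+\ov M)_s)&\le(\beta+O(\eta)+o(1))\,m^d/d!.\label{eq:fibH}
\end{align}

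\begin{Claim}
$I\le v_-+O(\eta+1/\tau)$.
\end{Claim}

Take $\Sigma$ among the points which also satisfy $\avol(\ov L_{s_i})\le v_-+\eta$. They are still Zariski dense. Restriction to the fibers is injective, so
$\chi_+(m(\ov L+\ov M))\le\sum_{s\in\Sigma}\chi_+(m(\ov L+\ov M)_s)$.
Now use \eqref{eq:fibL} and let $m\to\infty$.

\begin{Claim}
$I\ge v_+-O(\eta+1/\tau)$.
\end{Claim}

This time take $\Sigma$ among the points with $\avol(\ov L_{s_i})\ge v_+-\eta$. Put
\begin{gather*}
U=\bigl(\Gamma(m(\ov H+\ov M))^0\bigr)^{N+1},\qquad V_s=\Gamma(m(\ov H+\ov M)_s)^{N+1},\\
W_s=\iota\bigl(\Gamma(m(\ov L+\ov M)_s)^0\bigr)\subset V_s .
\end{gather*}
Let $g$ lie in the kernel of $U\to\bigoplus_{s\in\Sigma}V_s/W_s$. Then $\Theta(g)$ vanishes on all $X_s$ with $s\in\Sigma$, so $\Theta(g)=0$. By \eqref{eq:exact}, the kernel embeds isometrically in $\Gamma(m(\ov L+\ov M))$. The spaces $V_s/W_s$ are positive. Proposition~\ref{prop:lin} therefore gives
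\[
\chi(U)\le\chi_+(m(\ov L+\ov M))+\sum_{s\in\Sigma}\bigl(\chi(V_s)-\chi(W_s)\bigr)+o(m^{d+e}).
\]
Divide by $M^em^{d+e}/(d!\,e!)$ and let $m\to\infty$. We have
$\avol(\ov H+\ov M)=(\ov H+\ov M)^{d+e}\ge\binom{d+e}e\ov Q\,\ov M^e$.
Together with \eqref{eq:fibL} and \eqref{eq:fibH}, this yields
\[
(N+1)\frac{\ov Q\,\ov M^e}{M^e}\le I+(N+1)\beta-v_++O(\eta+1/\tau).
\]
The claim now follows from Claim~\ref{cl:equi}.

\smallskip
Letting $j\to\infty$, we obtain $v_+\le\liminf I_j\le\limsup I_j\le v_-$.
\end{proof}

\section{Necessity of smallness}

Let $\bP(S)$ be the direct limit of the spaces of metrized $\QQ$-line bundles on the modifications of $S$. A \emph{height functional} is a $\QQ$-linear map $\xi:\bP(S)\to\RR$ such that $\xi(\ov D)\ge0$ for $\ov D\ge0$, and $\xi(\ov\OO+c)=c$ for $c\in\RR$.

The limit of a generic sequence is a height functional. By Convention~6 and a diagonal argument, every generic sequence of bounded height has a subsequence with a limit. We need the following theorem. It is the existential closedness of $\Qb$ as a globally valued field, in the formulation by functionals of \cite{BDHS} and \cite[Section~2]{DHS}.

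\begin{Theorem}[Szachniewicz \cite{Sz}]\label{thm:Sz}
Every height functional on a variety is the limit of a generic sequence.
\end{Theorem}

Put
\[
\mu(\xi)=\inf\{\xi(\ov M)\mid \ov M\in\bP(S)\text{ nef},\ M-A\text{ pseudoeffective}\}.
\]
By scaling, a generic sequence with limit $\xi$ is small if and only if $\mu(\xi)=0$.

\begin{Example}\label{ex:notsmall}
Let $e\ge1$ and give $A$ a nef metric. Then $\xi(\ov D)=(\ov A+1)^e\,\ov D/A^e$ is a height functional. For nef $\ov M$ we have $\xi(\ov M)\ge eA^{e-1}M/A^e$. Hence $\mu(\xi)\ge e>0$.
\end{Example}

\begin{Lemma}\label{lem:gain}
Suppose that $\xi$ satisfies condition \textup{(3)} of Theorem~\textup{\ref{B}}. Let $z=(z_0:z_1):S\dashrightarrow\PP^1$ be non-constant, and let $\ov Z\in\bP(S)$ be the pull-back of $\OO(1)$ with the Weil metric. Then there is a nef $\ov M\in\bP(S)$ such that $M-Z$ is pseudoeffective and $\xi(\ov M)\le\frac67\xi(\ov Z)$.
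\end{Lemma}

\begin{proof}
We may assume that $S$ is smooth, that $z$ is a morphism, and that $a=\xi(\ov Z)>0$. In this proof $h$ is the Weil height, and all $O(1)$ are absolute. Replacing $z$ by a power multiplies $\ov Z$ by an integer. So we may assume that $a$ exceeds any prescribed absolute constant.

Choose an integer $p$ with $\log p=a/2+O(1)$, and put
\[
X=\{(s,\psi)\in S\times\PP^2\mid z_0(s)(p\psi_0+\psi_1)+z_1(s)(p\psi_1+\psi_2)=0\}.
\]
The fibers of $f:X\to S$ are lines through $\psi_*=(1:-p:p^2)$. Let $\ov P$ be the pull-back by $\psi$ of $\OO(1)$ with the Weil metric, and let $Y_*=S\times\{\psi_*\}$. Then $P=f^*Z+Y_*$.

The equation of $X_s$ has the same coefficients as $(pT+1)(z_0T+z_1)$. By Gauss's lemma, its height is $b(s)=\log p+h(z(s))+O(1)$. Along a sequence with limit $\xi$, we thus eventually have $b(s)=\frac32a+O(1)$. Moreover
\begin{equation}\label{eq:line}
\ov P_s^2=b(s)+O(1),\qquad h(\psi)+h(\psi')\ge b(s)-\log2
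\end{equation}
for distinct $\psi,\psi'\in X_s$, because $\psi\wedge\psi'$ is an equation of $X_s$. Suppose that also $h(\psi)+h(\psi')\le b(s)+O(1)$. By Cramer's rule, the metric of $\ov P_s$ is then at distance $O(1)$ from the metric of Example~\ref{ex:split} for the basis $\psi,\psi'$. So that example computes $\avol(\ov P_s-c)$ up to $O(1)$.

\begin{Claim}
No height functional $\eta$ on $X$ extends $\xi$ and has $\eta(\ov P)=\frac23a$.
\end{Claim}

Suppose that $\eta$ exists. By Theorem~\ref{thm:Sz}, it is the limit of a generic sequence $(s_i,\psi_i)$. By \eqref{eq:line}, $\psi_i$ is the point of least height on $X_{s_i}$ for large $i$. Zhang's inequality \cite{Z2} says that the absolute and essential minima of the height on $X_s$ have sum at most $\ov P_s^2$. So $X_{s_i}$ has infinitely many points $\psi'_i$ with $h(\psi_i')=\frac56a+O(1)$. Example~\ref{ex:split} gives
\begin{equation}\label{eq:first}
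\avol(\ov P_{s_i}-\tfrac45a)=\tfrac1{150}a+O(1).
\end{equation}

There are only countably many subvarieties of $X\times_SX$. So we can choose the $\psi_i'$ such that $(s_i,\psi_i,\psi_i')$ is generic in it. A subsequence has a limit. Average this limit with its image under the exchange of the two factors. The result is a height functional which extends $\xi$, and it takes the value $\frac34a+O(1)$ on both pull-backs of $\ov P$.

Apply Theorem~\ref{thm:Sz} again. We get a generic sequence $(s_i')$ with limit $\xi$ such that $X_{s'_i}$ has two distinct points of height $\frac34a+O(1)$. Hence
$\avol(\ov P_{s'_i}-\tfrac45a)=O(1)$.
In view of \eqref{eq:first}, interlacing $(s_i)$ and $(s'_i)$ contradicts condition (3). This proves the claim.

\smallskip
The subspace $f^*\bP(S)\oplus\QQ\ov P$ of $\bP(X)$ contains an arithmetically big class. So every element of $\bP(X)$ is dominated by one of its elements. By the M.~Riesz extension theorem, a positive functional on this subspace extends to a positive functional on $\bP(X)$. Consider
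\[
f^*\ov F+\theta\ov P\longmapsto\xi(\ov F)+\tfrac23a\theta .
\]
If $f^*\ov F\ge0$, then $h_{\ov F}\ge0$ on a dense open set, and so $\xi(\ov F)\ge0$. In particular this functional is well defined. By the claim it is not positive. No class with $\theta<0$ is effective. Hence there is $\ov F\in\bP(S)$ with
\[
\ov P+f^*\ov F\ge0,\qquad\xi(\ov F)<-\tfrac23a .
\]

After modifying $S$, take a non-zero section of $q(\ov P+f^*\ov F)$ with $\lambda\ge0$. Let $\sum n_lY_l$ be the part of its divisor which dominates $S$. Let $q_l$ be the degree of $Y_l\to S$, so that $\sum n_lq_l=q$. Let $\ov M_l$ be $1/q_l$ times the norm of $\ov P|_{Y_l}$. It is nef. Apply \eqref{eq:ind} on general fibers and pass to the limit $\xi$. This gives
\[
\sum_l\frac{n_lq_l}q\,\xi(\ov M_l)\le\tfrac32a+\xi(\ov F)+O(1)\le\tfrac56a+O(1).
\]
So $\xi(\ov M_l)\le\frac67a$ for some $l$. This $Y_l$ is not $Y_*$, because $h(\psi_*)=a+O(1)$. Therefore $P-f^*Z$ is effective on $Y_l$. Taking norms, $M_l-Z$ is pseudoeffective.
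\end{proof}

\begin{Theorem}\label{thm:converse}
The three conditions of Theorem~\textup{\ref{B}} are equivalent.
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:cont} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume (3) and $e\ge1$. We show that $\mu(\xi)\le\frac67\mu(\xi)$. Since $\mu(\xi)$ is finite and non-negative, this proves (1).

Let $\ov M$ be nef on a smooth modification $S'$, with $M-A$ pseudoeffective. Let $\ov A'$ be nef on $S'$ with $A'$ ample. For a rational $\delta>0$ put $\ov M'=\ov M+\delta(\ov A'+1)$. By the arithmetic Nakai--Moishezon theorem \cite{Z1,Z2}, some multiple $q\ov M'$ is generated by sections $\phi_0,\dots,\phi_R$ of norm at most $1$ at all places. Replacing them by powers, we assume $\log(R+1)\le q\delta$. Write $\Phi=qM'$.

Take $l$ general pencils, each spanned by two linear combinations of the $\phi_i$ with roots of unity as coefficients. This is possible because such coefficient vectors are Zariski dense. The pencils define classes $\ov Z_1,\dots,\ov Z_l$ as in Lemma~\ref{lem:gain}, and
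\[
\xi(\ov Z_j)\le q(\xi(\ov M')+\delta).
\]
Their base schemes $B_j$ are complete intersections of codimension two, empty if $e=1$. No point lies on more than $e$ of them. By the Koszul complex, $h^0(B_j,r\Phi)=O(r^{e-2})$ for large $r$, uniformly in $j$ and $l$. So for some $r=O(\sqrt l)$, a non-zero section $w$ of $r\Phi$ vanishes on all the $B_j$. Then $w^e$ lies in the product of their ideals. Hence $\sum_jZ_j-(l-er)\Phi$ is effective.

Lemma~\ref{lem:gain} gives a nef $\ov M_j$ for each $\ov Z_j$. For large $l$, the class $\sum_j\ov M_j/(q(l-er))$ is admissible in the definition of $\mu(\xi)$. Therefore
\[
\mu(\xi)\le\frac67\cdot\frac l{l-er}\,(\xi(\ov M')+\delta).
\]
Let $l\to\infty$, then $\delta\to0$, and take the infimum over $\ov M$.
\end{proof}

\section{Specialization theorem over a curve}

Let $S$ be a smooth curve, so that $\dim X=d$. By a theorem of N\'eron \cite[Chapter~5]{La}, every metrized line bundle $\ov Q$ on $S$ satisfies
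\begin{equation}\label{eq:neron}
h_{\ov Q}=\deg(Q)\,h_S+O(\sqrt{h_S}).
\end{equation}
We begin with a geometric lemma.

\begin{Lemma}\label{lem:geom}
If $X$ is smooth, then $h^0(X,mL)=\vol(L)m^d/d!+O(m^n)$ for every line bundle $L$.
\end{Lemma}

\begin{proof}
Write $L=H-E$ with $H$ and $E$ very ample. Take a flag beginning with a smooth prime divisor in $|E|$. Let $\nu$ be its valuation and $\Delta$ the Okounkov body of $H$ \cite{LM}. The set of values of $\nu$ on $H^0(mH)$ is contained in $m\Delta\cap\ZZ^d$. Both sets have $H^dm^d/d!+O(m^n)$ elements, so they differ by $O(m^n)$ points. Now $h^0(mL)$ is the number of values with $\nu_1\ge m$. Hence it equals $m^d\vol(\Delta\cap\{\nu_1\ge1\})+O(m^n)$.
\end{proof}

\begin{Theorem}[Specialization]\label{thm:curve}
For every metrized line bundle $\ov L$ on $X$ and all but finitely many $s$,
\[
\avol(\ov L_s)=\vol(L)h_S(s)+O\bigl(\sqrt{h_S(s)}\bigr).
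\]
\end{Theorem}

\begin{proof}
A change of metric alters the left side by $O(1)$. So we may assume that $X$ is smooth and $\ov L=\ov H-\ov E$, as in Section~4. Put $h=h_S(s)$ and $m=m_0+\lceil\sqrt h\rceil$, where $m_0\geq1$. Implied constants do not depend on $s$. By \eqref{eq:neron}, applied to Deligne pairings,
\begin{equation}\label{eq:fiberheight}
\ov H_s^d=H^dh+O(m),\qquad(\ov H+\ov E)_s^d=O(h),\qquad h=O(m^2).
\end{equation}
By Theorem~\ref{thm:uniform} with $k=1$ and Lemma~\ref{lem:geom}, it suffices to show
\begin{equation}\label{eq:goal}
\chi_+(m\ov L_s)=h\cdot h^0(X,mL)+O(m^{d+1}).
\end{equation}
Below, $\lesssim$ denotes an inequality up to $O(m^{d+1})$. This absorbs $hm^n$ and the errors in Proposition~\ref{prop:lin}.

Let $t\ne0$ be a section on $X$ of $m\ov L$ or of $m(\ov H+\ov E)$. Apply \eqref{eq:ind} on $X$ with all the nef bundles equal to $\ov H$. By \eqref{eq:fiberheight},
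\begin{equation}\label{eq:lambda}
\lambda(t)\le O(m),\qquad\text{and}\qquad\lambda(t)\le-h+O(m)\quad\text{if }t|_{X_s}=0 .
\end{equation}
In particular $\chi_+(m\ov L)\lesssim0$ and $\chi_+(m(\ov H+\ov E))\lesssim0$. Put $U=\Gamma(m\ov H)^{N+1}$. This space is positive, so $\chi(U)\ge0$.

First we prove the lower bound in \eqref{eq:goal}. Proposition~\ref{prop:lin}(3), applied to $\Theta$, gives $0\lesssim\chi(\Gamma(m\ov L))$. The kernel $K$ of $\Gamma(m\ov L)\to\Gamma(m\ov L_s)$ has dimension $h^0(X,mL)-O(m^n)$. By \eqref{eq:lambda},
\[
0\lesssim\chi(K)+\chi_+(m\ov L_s)\lesssim-h\cdot h^0(X,mL)+\chi_+(m\ov L_s).
\]

For the upper bound, put $V=\Gamma(m\ov H_s)^{N+1}$ and $W=\iota(\Gamma(m\ov L_s)^0)$. Let $U'$ be the kernel of the surjection $U\to V/W$. Then
\[
0\le\chi(U)\lesssim\chi(U')+\chi(V)-\chi_+(m\ov L_s).
\]
By Lemma~\ref{lem:upper} and \eqref{eq:fiberheight}, $\chi(V)\lesssim h\dim U$. The elements of $\Theta(U')$ vanish on $X_s$, and
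\[
\dim\Theta(U')\ge\dim U-h^0(X,mL)-O(m^n).
\]
So \eqref{eq:exact} and \eqref{eq:lambda} give
\[
\chi(U')\lesssim\chi_+(m\ov L)+\chi(\Theta(U'))\lesssim-h\bigl(\dim U-h^0(X,mL)\bigr).
\]
These inequalities together yield $\chi_+(m\ov L_s)\lesssim h\cdot h^0(X,mL)$.
\end{proof}

\begin{Example}\label{ex:sharp}
Let $C$ be an elliptic curve and $c_0\in C(\Qb)$ a point of infinite order. Put $Q=\OO_C([c_0]-[0])$ and $Y=\PP(Q\oplus[-1]^*Q)$. Exchanging the summands defines an involution of $Y$ over $[-1]$ which preserves $\OO_Y(1)$. Let $X$ be the quotient. It is a family of projective lines over $S=C/\{\pm1\}=\PP^1$. The norm $L$ of $\OO_Y(1)$ pulls back to $\OO_Y(2)$. Give $L$ any metric.

Let $s_j$ be the image of $jc_0$ for $j\geq1$. Then $X_{s_j}\simeq Y_{jc_0}$ and $h_S(s_j)\asymp j^2$. The heights of $jc_0$ for the two summands are $\pm\kappa j+O(1)$, with $\kappa>0$. Example~\ref{ex:split} gives
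\[
\avol(\ov L_{s_j})=2\kappa j+O(1)\asymp\sqrt{h_S(s_j)}\qquad(j\to\infty).
\]
Hence $\vol(L)=0$, and the error term in Theorem~\ref{thm:curve} is attained. Every Weil height on $\PP^1$ is a multiple of $h_S$ up to a bounded function. So $s\mapsto\avol(\ov L_s)$ is not a Weil height up to $o(\sqrt{h_S})$. In particular, the analogue for volumes of Tate's bounded error term \cite{Ta} is false.
\end{Example}

\end{document}
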